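\documentclass[prx,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Dm}{\Delta_{\rm m}}

\begin{document}

\title{$N$-body potential and maximal binding energy of polar molecules shielded by two microwaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an effective potential for any number $N$ of polar molecules shielded by a $\sigma^+$ and a $\pi$ microwave. It resums nonadditive forces of every order through self-consistent local fields, costs $O(N^2)$ operations, and has two-sided error bounds whose constants do not depend on $N$. We also prove that the binding energy per molecule on the highest dressed surface never exceeds a closed-form ceiling, whatever the number and arrangement of the molecules. The ceiling is optimal for weak drive. For NaCs at typical fields a triangular monolayer reaches at least $95\%$ of it, whereas the standard pair potential predicts $3.7$ times the ceiling. Adding the known three-body term still violates the ceiling. Our results hold at every beat frequency for planar and axial arrangements, and in the slow-beat limit for general ones. For general arrangements at finite beat frequency, we establish the ceiling to leading order in the drive, and its perturbative counterpart through second order in the dipolar interaction.
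\end{abstract}

\maketitle

\section{Introduction}

Microwave shielding~\cite{KarmanHutson,Lassabliere} has turned ultracold polar molecules into a platform for strongly interacting quantum matter. When a $\pi$-polarized field is added to the $\sigma^+$ shielding field, the dipole-dipole interaction (DDI) can be tuned through zero~\cite{Karman2025}, as proposed earlier with a static field~\cite{Gorshkov}. This has led to molecular Bose-Einstein condensates~\cite{Bigagli,Shi2026} and to self-bound droplets~\cite{Zhang2026}.

The theory of these gases rests on effective pair potentials. Deng, Hu, Jin, Yi, and Shi~\cite{Deng2025} extended the single-microwave potential~\cite{Deng2023} to dual microwaves by second-order Floquet perturbation theory. They obtained a potential $V_{\rm eff}$ with an $r^{-3}$ tail and an $r^{-6}$ core, and summed it over pairs to describe a self-bound state of NaCs. Pair sums also underlie the Monte Carlo predictions of droplets and monolayer crystals~\cite{Langen,Ciardi,Melero}.

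However, shielded molecules do not interact pairwise. Following B\"uchler, Micheli, and Zoller~\cite{Buchler}, Yang and Karman~\cite{Yang} derived the three-body term at second order in the DDI and found it comparable to the core itself. Prieschl, Schindewolf, and Zillich~\cite{Prieschl} diagonalized clusters of up to four molecules in a single microwave. They found that pair and triplet approximations both fail in the attractive well, and they left the behavior at larger $N$ open. Direct diagonalization cannot settle this question because the internal space has dimension $4^N$.

In this work we treat all $N$ at once. We first construct an $N$-body potential and bound its error from both sides [Eq.~\eqref{main}]. Its second-order expansion consists of the known pair and three-body terms. We then derive a ceiling on the binding energy per molecule that requires no assumption on the distances [Eq.~\eqref{ceiling}], and we exhibit crystals that come close to it [Eq.~\eqref{sharp}]. These statements determine the maximal cohesion of NaCs to within $5\%$ at the fields used for the self-bound state of Ref.~\cite{Deng2025}.

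Our tools have a long history. Self-consistent local fields come from the theory of dielectrics~\cite{Kirkwood,Foldy}, and completing squares in pair-creation operators is standard in rigorous Bogoliubov theory~\cite{Bogoliubov,LiebSolovej}. The additional difficulty here is that $r^{-3}$ is not summable in three dimensions. We therefore use only the operator norm of the dipolar coupling matrix.

Section~\ref{secmodel} defines the model, and Sec.~\ref{secpot} presents the potential. Section~\ref{secres} contains the results on binding, and Sec.~\ref{seccon} concludes. The longer proofs are given in the appendices.

\section{Model}\label{secmodel}

As in Ref.~\cite{Deng2025}, we keep the rotational manifolds $J=0,1$ and make the rotating-wave approximation. We set $\hbar=1$. The $J=0$ state is $|0\rangle$, and the $J=1$ manifold is identified with $\mathbb C^3$, with polarization basis $e_+,e_-,e_z$. The operators $b_\mu=|0\rangle\langle\mu|$ form a column vector $b$. The microwaves have Rabi frequencies $\Omega_+,\Omega_\pi\ge0$, not both zero, and blue detunings $\Delta_+,\Delta_\pi>0$. We write $\Dm=\min(\Delta_+,\Delta_\pi)$ and denote the beat frequency by $\omega=\Delta_+-\Delta_\pi$.

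Let $e_\pm$ rotate at the frequency of the $\sigma^+$ field and $e_z$ at that of the $\pi$ field. A molecule driven with amplitude $F\in\mathbb C^3$ then has the Hamiltonian
\begin{equation}
h[F]=-b^\dagger\Delta b+F^\dagger b+b^\dagger F,
\end{equation}
where $\Delta={\rm diag}(\Delta_+,\Delta_+,\Delta_\pi)$. An isolated molecule has $h=h[f]$ with $f=(\Omega_+e_++\Omega_\pi e_z)/2$.

The highest eigenvalue $e(F)\ge0$ of $h[F]$ and its eigenvector $\psi\propto|0\rangle+|z\rangle$ satisfy
\begin{equation}
e=F^\dagger(e+\Delta)^{-1}F,\qquad z=(e+\Delta)^{-1}F. \label{single}
\end{equation}
These relations imply $|z|<1$. Hence we can write
\begin{equation}
\psi=c|0\rangle+s|\chi\rangle,\qquad \beta(F)\equiv\langle\psi|b|\psi\rangle=sc\,\chi, \label{psi}
\end{equation}
with a unit vector $\chi$, $c^2+s^2=1$, and $s^2<1/2$. By eigenvalue interlacing, the other three levels lie at or below $-\Dm$. For $F=f$, $\psi$ is the shielded state $|+\rangle$, with energy $E_+=e(f)$.

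For $N$ molecules at distinct positions $X=(\bm r_1,\dots,\bm r_N)$, the internal Hamiltonian is
\begin{equation}
H(\varphi)=\sum_i h_i+\sum_{i\ne j}b_i^\dagger T_{ij}(\varphi)b_j,\qquad\varphi=\omega t. \label{H}
\end{equation}
Here $T_{ij}(\varphi)=R^\dagger T_{ij}R$ with $R={\rm diag}(1,1,e^{i\varphi})$, and
\begin{equation}
T_{ij}=v_{ij}\,(1-3\hat{\bm r}_{ij}\hat{\bm r}_{ij}^{T}),\qquad v_{ij}=\frac{d^2}{12\pi\epsilon_0r_{ij}^3},
\end{equation}
where $d$ is the permanent dipole moment. We denote by $V_{ij}$ the two terms of Eq.~\eqref{H} that couple $i$ and $j$. The blocks $T_{ij}(\varphi)$, with $T_{ii}=0$, form a Hermitian $3N\times3N$ matrix $\cT$. Its operator norm $\tau=\|\cT\|$ does not depend on $\varphi$.

Let $E(X,\varphi)$ be the highest eigenvalue of $H(\varphi)$. We study the highest dressed surface
\begin{equation}
U(X)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,E(X,\varphi)-NE_+ . \label{U}
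\end{equation}
It is the adiabatic potential of the shielded molecules in the following cases.

(i) If all molecules lie in the $xy$ plane, or all lie on the $z$ axis, then $T_{ij}^{xz}=T_{ij}^{yz}=0$. The Hamiltonian is static, and $U$ is an exact quasienergy shift for every $\omega$.

(ii) If $\Omega_\pi=0$, we may take $\Delta_\pi=\Delta_+$. Then $U$ is the exact single-microwave surface of Ref.~\cite{Prieschl} in every geometry.

(iii) For a general arrangement whose top level is simple at all $\varphi$, the adiabatic theorem shows that the quasienergy shift is $U+O(\omega)$ as $\omega\to0$.

General arrangements at finite $\omega$ are treated separately in Sec.~\ref{secbeat}.

\section{Effective potential for $N$ molecules}\label{secpot}

\subsection{Self-consistent local fields}

Each molecule is driven both by the microwaves and by the oscillating dipoles of the others. At fixed $\varphi$ we therefore dress molecule $i$ with the local amplitude
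\begin{equation}
F_i=f+\sum_{j}T_{ij}(\varphi)\,\beta_j,\qquad \beta_j=\beta(F_j). \label{scf}
\end{equation}
If $\tau<\Dm$, these equations have a unique solution, and direct iteration converges to it with ratio at most $\tau/\Dm$ (App.~\ref{appA}). The product of the corresponding states $\psi_i$ has energy
\begin{equation}
E_{\rm H}=\sum_i e(F_i)-\sum_{i\ne j}\beta_i^\dagger T_{ij}(\varphi)\beta_j .
\end{equation}

Let $|a\rangle_i$, $a=1,2,3$, be the lower eigenstates of $h[F_i]$, and let $g_{ia}$ be their distances below $e(F_i)$. All these gaps are at least
\begin{equation}
g=\Dm+\min_i e(F_i).
\end{equation}
Virtual excitation of two molecules at once contributes
\begin{equation}
E_2=\sum_{i<j}\sum_{a,a'}\frac{|\langle a\,a'|V_{ij}|\psi_i\psi_j\rangle|^2}{g_{ia}+g_{ja'}} . \label{E2}
\end{equation}
Our effective potential is the average of $E_{\rm H}+E_2-NE_+$ over $\varphi$. Each iteration of Eq.~\eqref{scf} takes $O(N^2)$ operations, as does the sum in Eq.~\eqref{E2}.

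\subsection{Error bounds}

Our first result is the following. \emph{For every $N$ and every solution of Eq.~\eqref{scf} with $\lambda\equiv\tau/g\le1/5$,}
\begin{equation}
(1-4\lambda)\,E_2\;\le\;E-E_{\rm H}\;\le\;\frac{E_2}{1-4\lambda}. \label{main}
\end{equation}
The proof is in App.~\ref{appB}. It also allows $f$ to be an arbitrary vector that varies from molecule to molecule.

The hypothesis does not restrict the size of the sample. In any configuration, $\tau\le16\max_{i\ne j}v_{ij}$ (App.~\ref{appA}), and for an isolated pair $\tau=2v_{12}$.

The uncertainty in Eq.~\eqref{main} is a fraction of $E_2$, and $E_2$ is itself small. With $s=\max_i s_i$, one has
\begin{equation}
E_2\le\frac{8s^4}{g}\sum_{i<j}v_{ij}^2 . \label{E2bound}
\end{equation}
The error of $E_{\rm H}+E_2$ is thus of third order in the DDI and carries the factor $s^4$. Terms of order $s^2$ are included to all orders in the DDI, whatever the number of molecules they involve. At second order in the DDI, Eq.~\eqref{main} reduces to ordinary perturbation theory. In cases (i) and (ii), the result is then the pair potential of Refs.~\cite{Deng2025,Deng2023} plus the three-body term of Ref.~\cite{Yang}.

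The proof also shows that the top eigenstate is locally shielded. The mean number of molecules outside their states $\psi_i$ is at most $16E_2/[g(1-4\lambda)]$.

\section{Results}\label{secres}

We now ask how strongly $N$ molecules can bind. For numerical values we use the NaCs parameters of Ref.~\cite{Deng2025}: $d=4.75$~D and $(\Omega_+,\Delta_+,\Delta_\pi)=2\pi\times(7.9,8,10)$~MHz. Energies are quoted as frequencies. All numbers are evaluations of the formulas given here.

\subsection{A ceiling on the binding energy}

Define two orthogonal polarizations,
\begin{equation}
\chi_*=\frac{\sqrt2\,e_++e_z}{\sqrt3},\qquad \chi_\perp=\frac{e_+-\sqrt2\,e_z}{\sqrt3}.
\end{equation}
On the span of $|0\rangle$ and $|\chi_*\rangle$, $h$ describes a two-level system with Rabi frequency and detuning
\begin{equation}
\bar\Omega=\frac{\sqrt2\,\Omega_++\Omega_\pi}{\sqrt3},\qquad\bar\Delta=\frac{2\Delta_++\Delta_\pi}{3}.
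\end{equation}
Its upper state is $\psi_*=c_*|0\rangle+s_*|\chi_*\rangle$, where
\begin{equation}
E_*=\frac{\sqrt{\bar\Omega^2+\bar\Delta^2}-\bar\Delta}{2},\qquad \frac{s_*}{c_*}=\frac{2E_*}{\bar\Omega},
\end{equation}
and $E_*$ is its energy.

Our second result holds with no condition on $\tau$. \emph{For every $N$ and every configuration,}
\begin{equation}
U(X)\ge-N\varepsilon_*,\qquad\varepsilon_*=E_+-E_* . \label{ceiling}
\end{equation}
To prove it, place every molecule in $\psi_*$. The average over $\varphi$ removes the cross terms between $e_+$ and $e_z$. Since $e_+^\dagger T_{ij}e_+=(T_{ij}^{xx}+T_{ij}^{yy})/2$, we find for every pair
\begin{equation}
\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\chi_*^\dagger T_{ij}(\varphi)\chi_*=\frac13{\rm tr}\,T_{ij}=0 .
\end{equation}
The averaged energy of this trial state is therefore $NE_*$. The highest eigenvalue is at least the trial energy at each $\varphi$, which gives Eq.~\eqref{ceiling}. The trial state is permutation symmetric, so the bound also holds within the exchange-symmetric sector used for two-body collisions.

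Physically, the molecules can always switch off their mutual interaction by changing their polarization to $\chi_*$. This lowers each one-body energy by only $\varepsilon_*$, and the highest surface cannot lie below that level.

The ceiling vanishes precisely when $|+\rangle=\psi_*$. This is the compensation point, where the $r^{-3}$ tail of $V_{\rm eff}$ vanishes. For a single circular microwave with parameters $\Omega$ and $\Delta$, Eq.~\eqref{ceiling} gives
\begin{equation}
\varepsilon_*=\tfrac12\Big(\sqrt{\Delta^2+\Omega^2}-\sqrt{\Delta^2+\tfrac23\Omega^2}\Big).
\end{equation}
The deepening of the well found for small clusters in Ref.~\cite{Prieschl} must therefore stop at or before this energy per molecule, in any geometry.

\subsection{Self-compensated crystals}\label{seccrystal}

The ceiling is nearly attained when the local fields turn every $\psi_i$ into $\psi_*$. Define
\begin{align}
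m&=\langle\chi_\perp|h|\psi_*\rangle
=c_*\frac{\Omega_+-\sqrt2\,\Omega_\pi}{2\sqrt3}+s_*\frac{\sqrt2\,(\Delta_\pi-\Delta_+)}{3},\nonumber\\
w_*&=\frac{\sqrt2\,m}{s_*c_*^2}. \label{wstar}
\end{align}
We look for a lattice of type (i) on which
\begin{equation}
\sum_jT_{ij}=w_*\,{\rm diag}(-\tfrac12,-\tfrac12,1). \label{W}
\end{equation}
Let $v$ be the nearest-neighbor coupling.

For $w_*>0$, take a triangular lattice in the $xy$ plane with $S_3v=w_*$. Here $S_3=11.034$ and $S_6=6.376$ are the sums of $r^{-3}$ and $r^{-6}$ over the triangular lattice of unit spacing. We set
\begin{equation}
\kappa=S_6/S_3^2=0.0524,\qquad\bar\tau=\sqrt{11/8}\;w_* .
\end{equation}
For $w_*<0$, take a chain along $z$ with $4\zeta(3)v=|w_*|$, and set
\begin{equation}
\kappa=\frac{\zeta(6)}{8\zeta(3)^2}=0.0880,\qquad\bar\tau=|w_*| .
\end{equation}
In both cases Eq.~\eqref{W} holds and $\sum_jv_{ij}^2=\kappa w_*^2$.

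Our third result concerns large hexagonal pieces of the layer and long segments of the chain. Put $g_*=E_*+\Dm$ and $\Delta'=(\Delta_++2\Delta_\pi)/3$. \emph{If $\bar\tau\le g_*/5$, then}
\begin{equation}
\varepsilon_*\ge-\frac UN\ge\varepsilon_*\left[1-2\kappa\,\frac{s_*^2}{c_*^2}\,\frac{E_++\Delta'}{g_*-4\bar\tau}\right]-o(1) \label{sharp}
\end{equation}
\emph{as $N\to\infty$.} The proof is in App.~\ref{appC}.

Consider weak drive at fixed detunings and fixed $\Omega_\pi/\Omega_+$, within the stated range of $\bar\tau$. Then $s_*\to0$ and the bracket tends to one, so the ceiling cannot be lowered by any constant factor. In this limit the layer or the chain attains the optimal energy per molecule among all three-dimensional arrangements.

The bounds stay close at finite drive. For $\Omega_\pi=2\pi\times5.9$~MHz, where Ref.~\cite{Deng2025} found a self-bound state, we have $w_*=1.124$~MHz and $\bar\tau/g_*=0.13$. The maximal binding energy per molecule, $\varepsilon_{\max}=\sup_{N,X}(-U/N)$, then satisfies
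\begin{equation}
6.10\ {\rm kHz}\le\varepsilon_{\max}\le6.42\ {\rm kHz}. \label{nacs}
\end{equation}
The layer that gives the lower bound has a spacing of $223$~nm. Its density shifts the dressing of each molecule to the compensation point, although the applied fields are not compensated.

\subsection{Finite beat frequency}\label{secbeat}

For a general three-dimensional arrangement at finite $\omega$, the quasienergy spectrum has no highest level, so the variational argument is unavailable. We can nevertheless treat two limits. Both statements are made at fixed $N$ and $X$, away from Floquet resonances.

\emph{Weak drive.} Let $\cT_0=\cT|_{\varphi=0}$, and suppose that $\cT_0<\Dm$. Without the microwaves, the DDI conserves the number of $J=1$ molecules and acts as $\cT_0$ when there is one. Each tone shifts the state $|0\cdots0\rangle$ at second order, and the cross terms average out for $\omega\ne0$. The quasienergy is therefore
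\begin{equation}
\sum_{k=+,\pi}\bm f_k^\dagger(\Delta_k-\cT_0)^{-1}\bm f_k+O(\Omega^4), \label{weak}
\end{equation}
where $\bm f_+=\frac12\Omega_+(e_+,\dots,e_+)$ and $\bm f_\pi=\frac12\Omega_\pi(e_z,\dots,e_z)$. This is the coupled-dipole expression~\cite{Foldy}, and it contains all orders of the DDI.

Let $w_i=\sum_jT_{ij}^{zz}$, and let $\bar w$ be its mean over $i$. Jensen's inequality followed by the Cauchy-Schwarz inequality bounds the sum in Eq.~\eqref{weak} from below by
\begin{equation}
\frac N4\left[\frac{\Omega_+^2}{\Delta_++\bar w/2}+\frac{\Omega_\pi^2}{\Delta_\pi-\bar w}\right]\ge\frac{N\bar\Omega^2}{4\bar\Delta}.
\end{equation}
The right side is $NE_*$ to this order. Thus Eq.~\eqref{ceiling} holds at leading order in the drive for every $\omega\neq0$.

\emph{Second order in the DDI.} Write the interaction in Eq.~\eqref{H} as $\sum_{l=-1}^1V_le^{il\omega t}$. Let $|\Psi_+\rangle=|+\cdots+\rangle$, and let $|n\rangle$ be the other free dressed product states, lying $G_n$ below it. The Floquet potential through second order is
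\begin{equation}
U^{[2]}_\omega=\langle\Psi_+|V_0|\Psi_+\rangle+\sum_{l,n}\frac{|\langle n|V_l|\Psi_+\rangle|^2}{G_n-l\omega}. \label{second}
\end{equation}
The two sidebands of $\Psi_+$ itself cancel each other. For $N=2$, Eq.~\eqref{second} is $V_{\rm eff}$.

Write $\beta(f)=\beta_+e_++\beta_ze_z$. The first term of Eq.~\eqref{second} equals $-\gamma\sum_iw_i$, where $\gamma=\beta_+^2/2-\beta_z^2$. If $|\omega|<E_++\Dm$, all the remaining terms are nonnegative, a property also noted in Ref.~\cite{Yang}.

Among them, keep those with $l=0$ in which a single molecule moves to one of the two lower dressed states $|a\rangle$ orthogonal to $e_-$. They add up to $A_1\sum_iw_i^2$, where
\begin{equation}
A_1=\sum_a\frac{|\langle a|u^\dagger b+b^\dagger u|+\rangle|^2}{g_a},\quad u=-\tfrac12\beta_+e_++\beta_ze_z,
\end{equation}
and $g_a$ are the gaps of the free molecule. Hence
\begin{equation}
U^{[2]}_\omega\ge\sum_i(A_1w_i^2-\gamma w_i)\ge-N\frac{\gamma^2}{4A_1}. \label{secondceiling}
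\end{equation}
Near compensation, $\gamma^2/(4A_1)=\varepsilon_*[1+O(w_*)]$ (App.~\ref{appC}). The ceiling therefore persists there at the level of approximation used in Refs.~\cite{Deng2025,Yang}.

For practical work, one can add $U^{[2]}_\omega-U^{[2]}_0$ to the potential of Sec.~\ref{secpot}, where $U_0^{[2]}$ has $\omega=0$ in the denominators of Eq.~\eqref{second}. The result is exact through second order in every geometry. We have no error bound uniform in $N$ for this corrected potential.

\subsection{Comparison with pair and three-body potentials}

In the $xy$ plane, $V_{\rm eff}=-2\gamma v_{ij}+Cv_{ij}^2$, with $C$ given by Eq.~\eqref{second}. Let $A_2$ be the part of $C$ in which both molecules are excited. On a triangular layer with $w_i=w$, the pair sum gives an energy $-\gamma w+\kappa Cw^2/2$ per molecule. The full second-order expression, which includes the three-body term, gives $-\gamma w+(A_1+\kappa A_2/2)w^2$. Optimizing the spacing yields the binding energies
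\begin{equation}
\varepsilon_{\rm pair}=\frac{\gamma^2}{2\kappa C},\qquad
\varepsilon_{\rm 3b}=\frac{\gamma^2}{4A_1+2\kappa A_2}. \label{approx}
\end{equation}

\begin{table}[b]
\caption{Binding energy per molecule (kHz) of the triangular NaCs monolayer. The last two rows are the bounds in Eq.~\eqref{sharp}; the lower one does not apply at $4$~MHz. The coefficients $A_1$, $A_2$, and $C$ are in MHz$^{-1}$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\Omega_\pi/2\pi$ (MHz) & 4.0 & 5.9 & 6.5\\ \hline
$\gamma$ & 0.03636 & 0.01121 & 0.00240\\
$A_1$ & 0.00331 & 0.00470 & 0.00507\\
$A_2$ & 0.00439 & 0.00433 & 0.00433\\
$C$ & 0.0541 & 0.0510 & 0.0497\\ \hline
$\varepsilon_{\rm pair}$ & 233 & 23.5 & 1.11\\
$\varepsilon_{\rm 3b}$ & 96.5 & 6.53 & 0.278\\
Ceiling $\varepsilon_*$ & 82.3 & 6.42 & 0.282\\
Attained at least & -- & 6.10 & 0.274
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares these values with our bounds. The layer is of type (i), so the beat frequency introduces no error. At $5.9$~MHz the pair potential exceeds the ceiling by a factor of $3.7$, at a spacing of $144$~nm. The three-body term removes most of the excess. It still leaves a violation of $2\%$ at $5.9$~MHz and $17\%$ at $4$~MHz.

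The pair sum fails even arbitrarily close to compensation, where the well is shallow and perturbation theory is accurate. For equal detunings $\Delta$, App.~\ref{appC} gives
\begin{equation}
\frac{\varepsilon_{\rm pair}}{\varepsilon_*}\longrightarrow\frac{1}{4\kappa(1+q)},\qquad q=\frac{E_+}{3E_++2\Delta}<\frac13 . \label{ratio}
\end{equation}
This ratio lies between $3.5$ and $4.8$ for the layer, and between $2.1$ and $2.9$ for the chain. The reason is that the fields of the neighbors add coherently. The repulsion depends on the square of their sum, whereas a pair potential keeps only the sum of their squares.

Equation~\eqref{ratio} also applies to an axial dimer, for which $\kappa=1/4$ and the pair potential is adequate. On the side $w_*<0$ and in this limit, no cluster is bound by more than $1+q<4/3$ times as much per molecule as the dimer.

\subsection{Ultracold gases}

The Born-Oppenheimer Hamiltonian for molecules of mass $M$ on the surface $U$ is
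\begin{equation}
H_{\rm BO}=\sum_i\frac{(\bm p_i-\bm A_i)^2}{2M}+V_{\rm sc}+V_{\rm trap}+U .
\end{equation}
Here $\bm A_i$ and $V_{\rm sc}\ge0$ are the induced gauge potentials, and $V_{\rm trap}\geq0$. All terms other than $U$ are nonnegative, so Eq.~\eqref{ceiling} gives
\begin{equation}
H_{\rm BO}\ge-N\varepsilon_*
\end{equation}
for bosons and fermions alike.

At compensation, this excludes self-bound states of every size. It extends the absence of two-body bound states~\cite{Karman2025} and the second-order positivity of Ref.~\cite{Yang} to all orders and all $N$. Away from compensation, it gives a bound that any calculation of a droplet, membrane, or crystal on this surface must respect.

The ratios in Table~\ref{tab} refer to minima of the potential. Zero-point motion reduces the binding in every model, and we have not computed how much the quantum phase boundaries move.

\section{Conclusion}\label{seccon}

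We have extended the pair potential of dual-microwave shielding to an $N$-body potential with rigorous error bounds that are uniform in $N$. The binding energy per molecule on the highest dressed surface is at most $E_+-E_*$. Self-compensated layers and chains attain this value for weak drive, and the layer comes within $5\%$ of it for NaCs at $\Omega_\pi=2\pi\times5.9$~MHz. Pair sums overestimate the depth of these crystals severalfold.

Two problems remain. One is a nonperturbative treatment of general three-dimensional arrangements at finite beat frequency. The other is to recompute the droplet and crystal phases with Eqs.~\eqref{scf}--\eqref{E2}, whose cost scales with $N$ like that of a pair potential.

\appendix

\section{Local fields and the norm of $\cT$}\label{appA}

Regard $F$ as a point of $\mathbb R^6$. The eigenvalue $e(F)$ is simple, with a gap of at least $\Dm$, and its gradient is $2\beta(F)$. Its second derivative along $F'$ is
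\begin{equation}
2\sum_a\frac{|\langle a|F'^\dagger b+b^\dagger F'|\psi\rangle|^2}{g_a}.
\end{equation}
This lies between $0$ and $2|F'|^2/\Dm$, because $\|F'^\dagger b+b^\dagger F'\|=|F'|$. Hence $\beta(F)$ is Lipschitz with constant $1/\Dm$. The map in Eq.~\eqref{scf} is then a contraction of $\mathbb C^{3N}$ for $\tau<\Dm$.

To bound $\tau$, we use Onsager's smearing argument~\cite{Onsager}. Spread each real vector $u_i$ uniformly over a ball of radius $r_{\min}/2$ about $\bm r_i$, and call the resulting polarization field $\bm P$. The balls are disjoint, so they interact as point dipoles. Adding their self-energies gives
\begin{equation}
\sum_{i\ne j}u_i^T\frac{1-3\hat{\bm r}_{ij}\hat{\bm r}_{ij}^T}{r_{ij}^3}u_j+\frac{8}{r_{\min}^3}\sum_i|u_i|^2=4\pi\!\int\!|\bm P_\parallel|^2,
\end{equation}
where $\bm P_\parallel$ is the longitudinal part of $\bm P$. The right side lies between $0$ and $4\pi\int|\bm P|^2=24\sum_i|u_i|^2/r_{\min}^3$. Thus $-8\max v_{ij}\le\cT\le16\max v_{ij}$.

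Finally, let $Q_i=1-|\psi_i\rangle\langle\psi_i|$. We have
\begin{equation}
b_i^\dagger T_{ij}b_j|\psi_i\psi_j\rangle=c_is_j|T_{ij}\chi_j\rangle_i|0\rangle_j, \label{action}
\end{equation}
together with $\|Q_j|0\rangle\|=s_j$ and $\|T_{ij}\|=2v_{ij}$. Therefore $\|Q_iQ_jV_{ij}|\psi_i\psi_j\rangle\|\le4s^2v_{ij}$, which gives Eq.~\eqref{E2bound}.

\section{Proof of Eq.~\eqref{main}}\label{appB}

Fix $\varphi$ and omit it from the notation. Let $P_i=1-Q_i$. For $p=(i,a)$, let $\sigma_p=|\psi_i\rangle\langle a|$ act on molecule $i$. Define
\begin{equation}
\cN=\sum_iQ_i,\qquad G=\sum_pg_p\sigma_p^\dagger\sigma_p\ge g\cN .
\end{equation}
With $\tilde b_i=b_i-\beta_i$, self-consistency gives the exact identity
\begin{equation}
H=E_{\rm H}-G+\tilde b^\dagger\cT\tilde b, \label{split}
\end{equation}
where sums over molecules and components are implied.

We use one elementary fact repeatedly. Let $Y^\dagger=\sum_j|x_j\rangle\langle\psi_j|$ with $x_j\perp\psi_j$. Then $[Y,Y^\dagger]=\sum_j(|x_j|^2P_j-|x_j\rangle\langle x_j|)$, and hence
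\begin{equation}
\sum_j|x_j|^2(1-2Q_j)\le[Y,Y^\dagger]\le\sum_j|x_j|^2 . \label{comm}
\end{equation}

\subsection{Separating the pair-creation term}

On each molecule write $\tilde b=\eta+\ell$ and $\ell=\xi+\zeta$, where
\begin{equation}
\eta=Q\tilde bP,\qquad\xi=P\tilde bQ,\qquad\zeta=Q\tilde bQ .
\end{equation}
There is no fourth term because $P\tilde bP=0$. With $|\!\perp\rangle=s|0\rangle-c|\chi\rangle$ and $\sigma_\perp=|\psi\rangle\langle\perp\!|$, Eq.~\eqref{psi} gives
\begin{equation}
\eta=y\,\sigma_\perp^\dagger,\quad y=s^2\chi,\qquad\xi_\mu=c\,|\psi\rangle\langle\mu|Q .
\end{equation}

The range of $Q$ is spanned by $|\!\perp\rangle$ and the two $J=1$ states orthogonal to $\chi$. On these two subspaces, respectively, $\ell^\dagger\ell$ equals $c^2(1+3s^2)$ and $1+s^2c^2$, while $\xi^\dagger\xi$ equals $c^4$ and $c^2$. Since $\zeta^\dagger\zeta=\ell^\dagger\ell-\xi^\dagger\xi$ and $s^2<1/2$, we obtain
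\begin{equation}
\ell^\dagger\ell+s^4Q\le\tfrac32Q,\qquad\zeta^\dagger\zeta\le Q . \label{local}
\end{equation}
Now decompose $\tilde b^\dagger\cT\tilde b=\cP+\cP^\dagger+\cR$, where $\cP=\xi^\dagger\cT\eta$ and
\begin{equation}
\cR=\ell^\dagger\cT\ell+\eta^\dagger\cT\eta+(\zeta^\dagger\cT\eta+{\rm H.c.}).
\end{equation}

\subsection{Bounding the remainder}

Take expectation values in an arbitrary unit vector $\Phi$. The first term of $\cR$ is bounded in modulus by $\tau\sum_i\langle\ell_i^\dagger\ell_i\rangle$.

Because $T_{ii}=0$, the second term can be reordered as $\sum_{i,j}(y_i^\dagger T_{ij}y_j)\sigma_{j\perp}^\dagger\sigma_{i\perp}$. Its expectation value is the quadratic form of $\cT^T$ on the vectors $y_i^*\otimes\sigma_{i\perp}\Phi$. It is thus bounded by $\tau\sum_is_i^4\langle Q_i\rangle$. By Eq.~\eqref{local}, the two terms together contribute at most $\frac32\tau\langle\cN\rangle$.

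For the third term, let $Y_{i\mu}^\dagger=\sum_j(T_{ij}y_j)_\mu\sigma_{j\perp}^\dagger$. This operator does not act on molecule $i$, so
\begin{equation}
\langle\zeta^\dagger\cT\eta\rangle=\sum_{i\mu}\langle\zeta_{i\mu}\Phi|Y_{i\mu}^\dagger Q_i\Phi\rangle .
\end{equation}
Equation~\eqref{comm} gives
\begin{align}
\sum_{i\mu}\|Y_{i\mu}^\dagger Q_i\Phi\|^2&\le\sum_{i,j}|T_{ij}y_j|^2\langle Q_i\rangle+\sum_{i\mu}\|Y_{i\mu}\Phi\|^2\nonumber\\
&\le\left(\tfrac12+\tfrac14\right)\tau^2\langle\cN\rangle .
\end{align}
For the first sum we used $|T_{ij}y_j|\le v_{ij}$ and $6\sum_jv_{ij}^2={\rm tr}(\cT^2)_{ii}\le3\tau^2$. For the second we used $\|\cT\|=\tau$ and $|y_j|\le1/2$.

By the Cauchy-Schwarz inequality and Eq.~\eqref{local}, the third term and its conjugate contribute at most $\sqrt3\,\tau\langle\cN\rangle$. Since $\frac32+\sqrt3<\frac{13}{4}$,
\begin{equation}
-\tfrac{13}{4}\lambda G\le\cR\le\tfrac{13}{4}\lambda G . \label{rem}
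\end{equation}

\subsection{Upper bound}

Write $\cP=\frac12\sum_{pq}L_{pq}\sigma_p^\dagger\sigma_q^\dagger$. The symmetric matrix $L$ has entries $L_{ia,ja'}=\langle aa'|V_{ij}|\psi_i\psi_j\rangle$ and vanishing same-molecule blocks. It has the form
\begin{equation}
L=D_1\cT D_2+(D_1\cT D_2)^T .
\end{equation}
Here $D_1$ and $D_2$ are block diagonal, with entries $c\langle a|\mu\rangle$ and $y_\mu\langle a|\!\perp\rangle$. Since $\|D_1\|\le1$ and $\|D_2\|\le1/2$, we have $\|L\|\le\tau$.

Define $k_{pq}=L_{pq}/(g_p+g_q)$ and $K_p^\dagger=\sum_qk_{pq}\sigma_q^\dagger$. The symmetry of $k$ gives
\begin{equation}
\cP=\sum_pg_p\sigma_p^\dagger K_p^\dagger,\qquad E_2=\sum_{pq}g_p|k_{pq}|^2 .
\end{equation}
With $\hat g={\rm diag}(g_p)$, we have $k=\int_0^\infty e^{-\hat gu}Le^{-\hat gu}du$. For a unit vector $x$,
\begin{equation}
\int_0^\infty\!|\hat g^{1/2}e^{-\hat gu}x|^2du=\frac12,\quad\int_0^\infty\!|e^{-\hat gu}x|^2du\le\frac1{2g}.
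\end{equation}
The Cauchy-Schwarz inequality then yields
\begin{equation}
\|\hat g^{1/2}k\|^2\le\frac{\tau^2}{4g}=\frac{g\lambda^2}{4}. \label{knorm}
\end{equation}
Together with Eq.~\eqref{comm}, this shows that
\begin{equation}
\sum_pg_pK_pK_p^\dagger\le E_2+\sum_pg_pK_p^\dagger K_p\le E_2+\frac{\lambda^2}{4}G .
\end{equation}

For $\rho>0$, expand the nonnegative operator $\rho^{-1}\sum_pg_p(\rho\sigma_p-K_p^\dagger)^\dagger(\rho\sigma_p-K_p^\dagger)$. We obtain
\begin{equation}
\cP+\cP^\dagger\le\Big(\rho+\frac{\lambda^2}{4\rho}\Big)G+\frac{E_2}{\rho}.
\end{equation}
Choose $\rho=1-4\lambda$, which is at least $\lambda$ for $\lambda\le1/5$. Equations~\eqref{split} and \eqref{rem} then give
\begin{equation}
H\le E_{\rm H}+\frac{E_2}{1-4\lambda}-\frac\lambda2G . \label{upper}
\end{equation}
This proves the upper bound.

\subsection{Lower bound}

Take the normalized trial state
\begin{equation}
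\Phi\propto\exp\Big(\tfrac12\sum_{pq}k_{pq}\sigma_p^\dagger\sigma_q^\dagger\Big)|\psi_1\cdots\psi_N\rangle .
\end{equation}
All the $\sigma_p^\dagger$ commute, and the product of two on the same molecule vanishes. Separating molecule $i$ in the exponential therefore gives $\Phi=(1+\sum_a\sigma_{ia}^\dagger K_{ia}^\dagger)P_i\Phi$. It follows that
\begin{equation}
\sigma_p\Phi=P_iK_p^\dagger\Phi,\qquad p=(i,a).
\end{equation}
Consequently
\begin{equation}
\langle\cP^\dagger\rangle=\langle G\rangle=\sum_pg_p\langle P_iK_pK_p^\dagger\rangle .
\end{equation}
Equations~\eqref{split} and \eqref{rem} now imply $\langle H\rangle-E_{\rm H}\ge(1-\frac{13}4\lambda)\langle G\rangle$.

It remains to bound $\langle G\rangle$ from below. The projector $P_i$ commutes with $K_p$, so the left inequality in Eq.~\eqref{comm} gives
\begin{equation}
\langle G\rangle\ge\sum_{ia,ja'}g_{ia}|k_{ia,ja'}|^2\big(1-\langle Q_i\rangle-2\langle Q_j\rangle\big).
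\end{equation}
By Eq.~\eqref{knorm}, each row and each column of $\hat g^{1/2}k$ has squared norm at most $g\lambda^2/4$. Every molecule accounts for three rows and three columns. Hence $\langle G\rangle\ge E_2-\frac94\lambda^2\langle G\rangle$, and
\begin{equation}
E-E_{\rm H}\ge\frac{1-13\lambda/4}{1+9\lambda^2/4}\,E_2\ge(1-4\lambda)E_2 .
\end{equation}
This completes the proof of Eq.~\eqref{main}.

Evaluating Eq.~\eqref{upper} in a top eigenstate and using the lower bound gives $\frac\lambda2\langle G\rangle\le(\rho^{-1}-\rho)E_2\le8\lambda E_2/\rho$. This is the bound on $\langle\cN\rangle$ quoted in Sec.~\ref{secpot}.

\section{Crystals and the compensation limit}\label{appC}

\emph{Self-consistency.} Suppose that every site of the infinite lattice is in $\psi_*$. Since ${\rm diag}(-\frac12,-\frac12,1)\chi_*=-\chi_\perp/\sqrt2$, Eq.~\eqref{W} gives
\begin{equation}
F_*=f-\frac{w_*s_*c_*}{\sqrt2}\chi_\perp .
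\end{equation}
The added field does not change $h$ on the span of $|0\rangle$ and $|\chi_*\rangle$. It changes the matrix element $m$ to $m-w_*s_*c_*^2/\sqrt2$, which vanishes by Eq.~\eqref{wstar}. Thus $\psi_*$ is an eigenvector of $h[F_*]$ with eigenvalue $E_*>0$. It is the top eigenvector because all other levels are negative.

For each pair in the layer or the chain, both $T_{ij}$ and $T_{ij}^2$ have no $xz$ or $yz$ entries. Therefore
\begin{equation}
\chi_*^\dagger T_{ij}\chi_*=0,\qquad|T_{ij}\chi_*|^2=\tfrac13{\rm tr}\,T_{ij}^2=2v_{ij}^2 . \label{pairid}
\end{equation}

\emph{Finite pieces.} For a piece with $N$ sites, add to the drive at site $i$ the field $\sum_{j\,\rm outside}T_{ij}s_*c_*\chi_*$ of the missing sites. The uniform state then solves Eq.~\eqref{scf} exactly, with $E_{\rm H}=NE_*$ and $g=g_*$. The added fields change $E$ by at most the sum of their magnitudes. This sum is $o(N)$, because $r^{-3}$ is summable on a plane and on a line.

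\emph{The norm.} The matrix $\cT$ of a piece is a compression of that of the infinite lattice. For the chain, $\tau\le\sum_j2v_{ij}=|w_*|$.

For the layer, the Fourier symbol $\sum_jT_{0j}\cos(\bm k\cdot\bm r_j)$ is real, symmetric, and block diagonal. Its $zz$ entry is at most $w_*$ in modulus. On a real unit vector in the plane, its quadratic form is at most $\sum_jv_{0j}|1-3\cos^2\theta_j|$ in modulus, where $\theta_j$ is the angle to $\bm r_j$. The mean of $(1-3\cos^2\theta)^2$ over any six sites related by $60^\circ$ rotations is $11/8$. The Cauchy-Schwarz inequality therefore gives $\tau\le\sqrt{11/8}\,w_*$. In both cases $\tau\le\bar\tau$.

\emph{The pair term.} By Eqs.~\eqref{action} and \eqref{pairid},
\begin{equation}
Q_iQ_jV_{ij}|\psi_*\psi_*\rangle=s_*^2c_*\big(|T_{ij}\chi_*\rangle|\!\perp\rangle+|\!\perp\rangle|T_{ij}\chi_*\rangle\big).
\end{equation}
This vector has squared norm $4s_*^4c_*^2v_{ij}^2$. Thus
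\begin{equation}
\frac{E_2}{N}\le\frac{s_*^4c_*^2\kappa w_*^2}{g_*}=2\kappa\frac{s_*^2}{c_*^2}\frac{m^2}{g_*}.
\end{equation}
The operator $E_+-h$ is nonnegative. Its determinant on the span of $\psi_*$ and $\chi_\perp$ gives $m^2\le\varepsilon_*(E_++\Delta')$. Inserting these two estimates into the upper bound of Eq.~\eqref{main} proves Eq.~\eqref{sharp}.

\emph{Near compensation.} We have $h=h[F_*]-w_*Z$, where
\begin{equation}
Z=-\frac{s_*c_*}{\sqrt2}\big(|\chi_\perp\rangle\langle0|+{\rm H.c.}\big).
\end{equation}
Here $\langle\psi_*|Z|\psi_*\rangle=0$, and at compensation $Z$ equals the operator $u^\dagger b+b^\dagger u$ that defines $A_1$. Perturbation theory in $w_*$ gives $\varepsilon_*=A_1w_*^2+O(w_*^3)$. It also gives
\begin{equation}
\gamma=-\langle+|Z|+\rangle+O(w_*^2)=2A_1w_*+O(w_*^2).
\end{equation}
Hence $\gamma^2/(4A_1)=\varepsilon_*[1+O(w_*)]$.

For equal detunings at compensation, the two $J=1$ states orthogonal to $\chi_*$ have gap $E_++\Delta$. The state $|\!\perp\rangle$ has gap $2E_++\Delta$, and $s_*^2/c_*^2=E_+/(E_++\Delta)$. Equations~\eqref{action} and \eqref{pairid} then give
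\begin{align}
A_1&=\frac{s_*^2c_*^4}{2(E_++\Delta)},\nonumber\\
C&=\frac{4s_*^2c_*^4}{E_++\Delta}+\frac{4s_*^4c_*^2}{3E_++2\Delta}=8A_1(1+q).
\end{align}
The value of $C$ is the same for planar and axial pairs. Substitution into Eq.~\eqref{approx} gives Eq.~\eqref{ratio}.

\end{document}
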